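\documentclass[prl,10pt,twocolumn,aps]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Eqref}[1]{Eq.~\eqref{#1}}
\newcommand{\dd}{{\rm d}}
\DeclareMathOperator*{\stat}{stat}
\allowdisplaybreaks

\begin{document}

\title{The strong magnetic field limit of the Heisenberg-Euler effective Lagrangian\\ beyond leading logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the all-loop Heisenberg-Euler effective Lagrangian in a strong magnetic field, one-particle reducible diagrams included, beyond leading logarithmic accuracy.
For spinor quantum electrodynamics (QED) we give a closed expression through next-to-next-to-leading logarithms, together with the first term that is non-analytic in the coupling. For scalar QED we reach next-to-leading logarithms.
We also show that in spinor QED the limit at fixed loop order $\ell\geq4$ is not logarithmic: irreducible ring diagrams grow as $(eB)^{\ell-1}$ and exceed all reducible diagrams. We find their coefficients and resum them.
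The reducible diagrams are summed by a Legendre transform. For fields obeying the Bianchi identity their leading logarithms are twice those reported before.
Strong electric fields and the large $N$ limit are treated as well.
\end{abstract}

\maketitle

\paragraph{Introduction}

Vacuum fluctuations of charged particles turn Maxwell's theory into a nonlinear one. For slowly varying fields this is described by the Heisenberg-Euler effective Lagrangian ${\cal L}_{\rm HE}$ \cite{HE,Weisskopf,Schwinger}; see \cite{DR,Dunne,Fedotov} for reviews. Its strong field limit is one of the few problems of quantum electrodynamics (QED) that can be studied at all loop orders.

We consider on-shell renormalized QED in $3+1$ dimensions, with mass $m$, charge $e=\sqrt{4\pi\alpha}$ and $c=\hbar=1$. In a magnetic field $B$,
\begin{equation}
 {\cal L}_{\rm HE}=-\frac12B^2+\sum_{\ell=1}^\infty{\cal L}^{\ell\text{-loop}}\,.
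\end{equation}
An $\ell$-loop diagram has $\ell-1$ photon lines, so it is of order $\alpha^{\ell-1}$ at fixed $eB$. Both one-particle irreducible (1PI) and one-particle reducible (1PR) diagrams contribute \cite{GK,Tadpole}.

For $L=\ln(eB/m^2)\gg1$, and up to power corrections, the lowest orders are \cite{Ritus75,Ritus77,Ritus98,Dunne}
\begin{align}
 {\cal L}^{1\text{-loop}}&=\frac{(eB)^2}{8\pi}\,\beta_1(L+c_1)\,,\nonumber\\
 {\cal L}^{2\text{-loop}}_{\rm 1PI}&=\frac{(eB)^2}{8\pi}\,\alpha\beta_2(L+c_2)\,. \label{eq:input}
\end{align}
The $\beta_i$ govern the running coupling $a=\alpha(\mu^2)$,
\begin{equation}
 \mu^2\frac{\dd a}{\dd\mu^2}=\beta_1a^2+\beta_2a^3+\beta_3a^4+\ldots\,, \label{eq:beta}
\end{equation}
with $\alpha(m^2)=\alpha$. This coupling differs from the $\overline{\rm MS}$ one by a mass independent reparametrization.
Spinor QED has $\beta_1=\frac1{3\pi}$, $\beta_2=\frac1{4\pi^2}$, $\beta_3=-\frac{121}{288\pi^3}$ \cite{deRafael,Ritus98} and $c_1=\ln2+12\zeta'(-1)-1$. Its constant $c_2$ is fixed by Ritus' two-loop result and is given in the Appendix.
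Scalar QED has $\beta_1=\frac1{12\pi}$, $\beta_2=\frac1{4\pi^2}$ and $c_1=\ln4+12\zeta'(-1)-1$.
We use
\begin{equation}
 x=\alpha\beta_1(L+c_1)\,,\qquad y=1-x\,.
\end{equation}
At fixed $x$, the terms of order $1$, $\alpha$ and $\alpha^2$ in ${\cal L}_{\rm HE}/B^2$ are the leading (LL), next-to-leading (NLL) and next-to-next-to-leading logarithms (NNLL).

Ritus summed the logarithms of the 1PI sector, subleading ones included \cite{Ritus75,Ritus77,Ritus98}. He assumed explicitly that in a strong field $m$ enters only through charge renormalization, which he had verified at two loops. The assumption gives ${\cal L}^{\ell\text{-loop}}_{\rm 1PI}\sim(eB)^2(\alpha L)^{\ell-1}$ for $\ell\geq2$.
On this basis Karbstein \cite{K19} concluded that 1PR chains dominate at every order beyond one loop. His LL result is
\begin{equation}
 {\cal L}_{\rm HE}\simeq\frac{B^2}{2}\Bigl[-1+x+\nu\,\frac{x^2}{1-x}\Bigr] \label{eq:LL}
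\end{equation}
with $\nu=\frac12$.
Later work addressed the limit of many flavors \cite{K21,K23} and low temperatures \cite{K26}. Evans and Rafelski proposed a different summation of the 1PR diagrams, which applies Legendre transforms to the one-loop Lagrangian \cite{ER1,ER2}.
To our knowledge, the full Lagrangian of ordinary QED has not been obtained beyond LL accuracy, and 1PR dominance at zero temperature is still regarded as established \cite{K26}.

Our two main results are \Eqref{eq:fixed}, the leading behavior of spinor QED at each order $\ell\geq4$, and \Eqref{eq:main}, the all-loop Lagrangian beyond LL accuracy. They are results of (resummed) perturbation theory, and their error estimates rest on the standard expansion of Feynman diagrams by momentum regions \cite{BS}.

\paragraph{Reducible diagrams}

We adopt the definition of the effective action used in \cite{GK,K21}. The charged particles couple to $A+q$, where $A$ is prescribed and the quantum field $q$, with field strength $Q$, has the action $-\frac14\int Q^2$.
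Every connected diagram is a tree of 1PI blocks joined by free photon lines, and a sum over trees is the stationary value of the action that generates them. Thus
\begin{equation}
 \Gamma_{\rm HE}=-\frac14\int\! F^2+\stat_q\Bigl\{\Gamma_{\rm int}[A+q]-\frac14\int\! Q^2\Bigr\}, \label{eq:tree}
\end{equation}
where $\Gamma_{\rm int}$ is the sum of the renormalized 1PI diagrams.

A strictly constant field induces no current \cite{Ritus98,LAD}. The current flows where the field falls off, but the field that it produces remains finite however far away this happens. The constant field must therefore be defined as a limit.
We take a static field $\vec B(\vec r/R)$ with $\nabla\cdot\vec B=0$ and send $R\to\infty$. The lines joining the blocks carry momenta of order $1/R$, so each block reduces to its constant field Lagrangian.
Introduce the total field $\vec{\cal B}=\vec B+\nabla\times\vec q$ and the function
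\begin{equation}
 U({\cal B})=\frac12{\cal B}^2-\sum_{\ell=1}^\infty{\cal L}^{\ell\text{-loop}}_{\rm 1PI}({\cal B})\,.
\end{equation}
The action is even in the electric part of $Q$, which consequently vanishes. Per unit time, \Eqref{eq:tree} becomes
\begin{equation}
 \stat_{\nabla\cdot\vec{\cal B}=0}\int\dd^3r\,\bigl[-\vec B^2+\vec B\cdot\vec{\cal B}-U(|\vec{\cal B}|)\bigr]\,. \label{eq:static}
\end{equation}

Without the constraint, the stationary point is $\vec{\cal B}\parallel\vec B$ with $U'({\cal B})=B$. Its divergence is $\vec B\cdot\nabla({\cal B}/B)$, which vanishes whenever $B$ is constant along each field line. This covers straight solenoids and toroidal coils of any cross section, as well as any flux tube of uniform field strength. For all these fields the action is the integral of the same Lagrangian,
\begin{equation}
 {\cal L}_{\rm HE}(B)=-B^2+\stat_{\cal B}\bigl[B{\cal B}-U({\cal B})\bigr]\,, \label{eq:Legendre}
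\end{equation}
taken on the branch with ${\cal B}\to B$ for $\alpha\to0$. This is the Legendre transform familiar from magnetostatics, with the prescribed field in the role of $H$; cf.\ also \cite{GK,ER1}. It contains all 1PR diagrams with their symmetry factors.

To compare with \Eqref{eq:LL}, insert the LL block $\Gamma_{\rm int}=\frac x4\int(F+Q)^2$ into \Eqref{eq:tree}. The stationary point is $Q=\frac{x}{1-x}PF$, where
\begin{equation}
 (PF)_{\mu\nu}=\frac{k_\mu k^\rho F_{\rho\nu}-k_\nu k^\rho F_{\rho\mu}}{k^2}
\end{equation}
projects onto tensors that obey the Bianchi identity. One obtains \Eqref{eq:LL} with $\nu=\int F\cdot PF/\int F^2$.
References~\cite{GK,Tadpole,K19} take $F\propto\delta(k)$ and replace $k_\mu k_\nu/k^2$ by $g_{\mu\nu}/4$, which yields $\nu=\frac12$. Every localized field that derives from a potential instead has $PF=F$, and hence $\nu=1$. This is why we use \Eqref{eq:Legendre}. The results of the next section hold for either prescription.

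\paragraph{Strong magnetic fields at fixed loop order}

We first examine Ritus' assumption. Consider a Euclidean 1PI diagram, and let $b\gg m^2$ be the product of $e$ and the field in which it is evaluated. Momenta split into $k_\parallel=(k_3,k_4)$ and $k_\perp=(k_1,k_2)$.
In each momentum region a line is either hard, with virtuality of order $b$ or more, or soft, with virtuality of order $m^2$. Photons with $k_\parallel^2\sim m^2$ and $k_\perp^2\sim b$ count as hard.

The region with only hard lines can be expanded in $m^2/b$. In a mass independent scheme its leading term is $b^2$ times a polynomial in $\ln(b/\mu^2)$, so it obeys Ritus' assumption. Regions in which only photons are soft are scaleless and vanish.
In scalar QED there is nothing else, because the $n$th Landau level has virtuality $p_\parallel^2+m^2+(2n+1)b$.

In spinor QED the virtuality is $p_\parallel^2+m^2+2nb$, and electrons with $n=0$ can be soft. Their propagator is that of a fermion in $1+1$ dimensions times the projector onto the lowest level. The kernel of this projector has modulus $\frac{b}{2\pi}{\rm e}^{-br_\perp^2/4}$.

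For a given region, delete all soft photon lines and call the remaining connected pieces \emph{clusters}. Let $C$ be the number of clusters that contain a soft electron line. Hard subgraphs act as vertices for the soft lines. Up to logarithms, their dependence on $b$ is fixed by dimensional analysis. There are three possible sources of positive powers of $b$.

(i) A vertex with $n$ soft photons and no soft electrons contains $n$ field strengths, by gauge invariance. It is at most of order $b^{2-n}$, and $n\geq2$ in a 1PI diagram.

(ii) A vertex with soft electrons could grow with $b$ only if its dimension in the $1+1$ dimensional theory were below two. It would have to be a bilinear without derivatives. Vector bilinears are excluded by rotations in the $(3,4)$ plane. The others are odd under $\psi\to\gamma_5\psi$, so they come with a factor of $m$ rather than $\sqrt b$.

(iii) All lines within a cluster have transverse range $b^{-1/2}$. The sum over the degenerate states of the lowest level is therefore unrestricted only for the cluster as a whole. It gives one factor of $b/(2\pi)$ per unit area for each of the $C$ clusters.

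Only (iii) contributes. Since $m$ is the sole scale of the soft integrals, the region is of order
\begin{equation}
 \alpha^{\ell-1}\,m^4\Bigl(\frac{b}{m^2}\Bigr)^{C}\times\text{logarithms}\,. \label{eq:count}
\end{equation}
At one and two loops $C\leq1$, and Ritus' assumption holds.
If $C\geq2$, irreducibility requires each cluster to be attached to the others by at least two soft photon lines. There are at most $\ell-1$ such lines, each with two ends, so
\begin{equation}
 C\leq\ell-1\,. \label{eq:bound}
\end{equation}
Equality means that no photon line lies within a cluster and that every cluster has exactly two photon legs. This singles out one diagram, the closed ring of $\ell-1$ one-loop polarization tensors.

For $k^2,m^2\ll b$ the leading part of the polarization tensor is $\Pi$ times the rank one projector $\delta^\parallel_{\mu\nu}-k^\parallel_\mu k^\parallel_\nu/k_\parallel^2$, where \cite{LS76,GMS,MS}
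\begin{align}
 \Pi&=M^2f\bigl(k_\parallel^2/m^2\bigr)\,,\qquad M^2=\frac{2\alpha b}{\pi}\,,\nonumber\\
 f(z)&=\int_0^1\dd s\,\frac{s(1-s)z}{1+s(1-s)z}\,. \label{eq:Pi}
\end{align}
Note that $0<f<\min(1,z/6)$, and that the two upper bounds are approached at large and small $z$, respectively.
Using $\dd^4k=\pi^2\dd k_\parallel^2\dd k_\perp^2$ and integrating over $k_\perp^2$, we find for the ring with $n\geq2$ insertions
\begin{align}
 \frac{(-1)^n}{2n}\!\int\!\frac{\dd^4k}{(2\pi)^4}\Bigl(\frac{\Pi}{k^2}\Bigr)^n&=\frac{m^4}{32\pi^2}\frac{I_n}{n(n-1)}\Bigl(-\frac{M^2}{m^2}\Bigr)^n,\nonumber\\
 I_n&=\int_0^\infty\dd z\,z^{1-n}f^n(z)\,. \label{eq:ringn}
\end{align}
For $n\geq3$ the integral $I_n$ is finite and positive.

It remains to bound the 1PR diagrams. By Eqs.~\eqref{eq:count} and \eqref{eq:bound}, a block with $\ell_i$ loops grows at most as $b^2(b/m^2)^{\max(\ell_i-3,0)}$, up to logarithms. Each line joining two blocks supplies two derivatives with respect to $b$, both in \Eqref{eq:Legendre} and in the recursion of \cite{K19}. A tree with at least two blocks and $\sum_i\ell_i=\ell\geq4$ thus grows at most as $b^2(b/m^2)^{\ell-4}$. This is one power less than the ring.
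For all $\ell\geq4$, the complete $\ell$-loop Lagrangian of spinor QED therefore behaves as
\begin{equation}
 {\cal L}^{\ell\text{-loop}}\simeq\frac{m^4}{32\pi^2}\,\frac{I_{\ell-1}}{(\ell-1)(\ell-2)}\Bigl(-\frac{2\alpha}{\pi}\frac{eB}{m^2}\Bigr)^{\ell-1}, \label{eq:fixed}
\end{equation}
with relative corrections of order $m^2/(eB)$ times powers of $L$.
In the Appendix we show that $I_3=\frac{9\zeta(3)-8}{40}$, so that
\begin{equation}
 {\cal L}^{4\text{-loop}}\simeq-\frac{9\zeta(3)-8}{960\pi^5}\,\frac{\alpha^3(eB)^3}{m^2}\,. \label{eq:four}
\end{equation}
For spinor QED and $\ell\geq4$, \Eqref{eq:fixed} replaces both the 1PI scaling $(eB)^2L^{\ell-1}$ of \cite{Ritus75,Ritus98} and the total scaling $(eB)^2L^\ell$ of \cite{K19}. A power growth of this kind was found for the electron mass operator by Loskutov and Skobelev \cite{LS79}; see also \cite{GS}.

At three loops the ring is the only region with $C=2$. The integral $I_2$ diverges logarithmically and is cut off by the hard region at $z\sim b/m^2$. It contributes
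\begin{equation}
 \frac{M^4}{64\pi^2}\ln\frac{b}{m^2}=\frac{b^2}{8\pi}\,\frac{\alpha^2}{2\pi^3}\ln\frac b{m^2}\,. \label{eq:threering}
\end{equation}
This logarithm is unrelated to charge renormalization, so Ritus' assumption already fails at this order.

\paragraph{Strong magnetic fields to all loops}

Since $\sup f(z)/z=\frac16$, the series of the terms \eqref{eq:fixed} diverges for $eB/m^2>3\pi/\alpha\approx1.3\times10^3$, where $x$ is still tiny. The rings must be summed before the integration, as for the electron gas \cite{GB}.
With $\sum_{n\geq2}\frac{(-s)^n}{n(n-1)}=(1+s)\ln(1+s)-s$, \Eqref{eq:ringn} gives
\begin{equation}
 {\cal L}_{\rm ring}=\int_0^{b}\frac{\dd k_\parallel^2}{32\pi^2}\Bigl[(k_\parallel^2+\Pi)\ln\Bigl(1+\frac{\Pi}{k_\parallel^2}\Bigr)-\Pi\Bigr] \label{eq:ringsum}
\end{equation}
for any ratio $M/m$. The precise upper limit affects only a non-logarithmic term of order $\alpha^2b^2$, which combines with the hard three-loop constant.
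For $M\gg m$ we can set $\Pi=M^2$, and the integral is elementary:
\begin{equation}
 {\cal L}_{\rm ring}=\frac{M^4}{64\pi^2}\Bigl[\ln\frac{b}{M^2}+{\cal O}(1)\Bigr]\,. \label{eq:ringlog}
\end{equation}
All dependence on $m$ has canceled. The power-enhanced terms have turned the logarithm in \Eqref{eq:threering} into $\ln(1/\alpha)$.

To estimate the other diagrams for $M\gg m$, we keep $\Pi$ in the photon propagator. There are now two soft scales.
For momenta of order $M$, \Eqref{eq:count} applies with $m\to M$. Because $b/M^2\sim1/\alpha$, it gives $M^4\alpha^{\ell-1-C}$. By \Eqref{eq:bound}, all such regions other than the rings are at most of order $\alpha^3b^2$, up to powers of $\ln\alpha$.
Electrons with $p_\parallel\sim m$ couple at leading power only to the polarization in \Eqref{eq:Pi}, which is now screened over a transverse distance $1/M\ll1/m$. Their clusters merge into one, and the contribution is of order $bm^2$ times logarithms.

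Hence the limit $m\to0$ exists order by order in the screened expansion, although it does not in the loop expansion. We can now use the renormalization group. Both $U$ and $b=e{\cal B}$ are independent of $\mu$, and the choice $\mu^2={\rm e}^{c_1}b$ removes all logarithms of the field. With $a=\alpha({\rm e}^{c_1}b)$,
\begin{equation}
 U=\frac{b^2}{8\pi}\Bigl[\frac1a-\beta_2(c_2-c_1)\,a+\frac{a^2\ln a}{2\pi^3}+{\cal O}(a^2)\Bigr]\,. \label{eq:U}
\end{equation}
The first two terms are fixed by \Eqref{eq:input}, since $1/a=1/\alpha-(\beta_1+\alpha\beta_2)(L+c_1)+\ldots$ at $b=eB$. They are equivalent to Ritus' improved series \cite{Ritus98} through NNLL. The third term is \Eqref{eq:ringlog}.

Next we perform the transform \eqref{eq:Legendre}. Define $\hat a$ and $\delta$ by
\begin{equation}
 \hat a=\alpha\Bigl({\rm e}^{c_1}\frac{\hat a}{\alpha}\,eB\Bigr)\,,\qquad{\cal B}=\frac{\hat a}{\alpha}\,{\rm e}^\delta B\,, \label{eq:ahat}
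\end{equation}
where the first equation evaluates the running coupling at a self-consistent scale. Then $1/a=1/\hat a-\beta_1\delta+{\cal O}(\hat a\delta)$. Using $2{\rm e}^\delta-{\rm e}^{2\delta}=1-\delta^2+{\cal O}(\delta^3)$, we obtain for $\delta={\cal O}(\hat a)$
\begin{align}
 B{\cal B}-U=\frac{B^2}{2}\frac{\hat a}{\alpha}\Bigl[&1-\delta^2+\beta_1\hat a\delta+\beta_2(c_2-c_1)\hat a^2\nonumber\\
 &-\frac{\hat a^3\ln\hat a}{2\pi^3}+{\cal O}(\hat a^3)\Bigr]\,. \label{eq:delta}
\end{align}
This is stationary at $\delta=\beta_1\hat a/2+{\cal O}(\hat a^2)$. In terms of
\begin{gather}
 \eta=\beta_1+\frac{\beta_2}{\beta_1}\,,\qquad\sigma=\frac{\beta_2^2}{\beta_1^2}-\frac{\beta_3}{\beta_1}\,,\nonumber\\
 \chi=\frac{\beta_1^2}{4}+\beta_2(c_2-c_1)\,,
\end{gather}
the first line of the bracket then equals $1+\chi\hat a^2$.

Integrating \Eqref{eq:beta} gives
\begin{equation}
 \frac1a=\frac1\alpha-\beta_1\ln\frac{\mu^2}{m^2}-\frac{\beta_2}{\beta_1}\ln\frac a\alpha+\sigma(a-\alpha)+{\cal O}(\alpha^2)\,.
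\end{equation}
At the scale in \Eqref{eq:ahat}, the ratio $v=\alpha/\hat a$ therefore obeys
\begin{equation}
 v=y+\alpha\eta\ln v+\alpha^2\sigma\,\frac{1-v}{v}+{\cal O}(\alpha^3)\,.
\end{equation}
Iterating this equation twice and inserting the result into \Eqref{eq:delta}, we arrive at
\begin{align}
 {\cal L}_{\rm HE}(B)&=-B^2+\frac{B^2}{2D(y)}\,,\nonumber\\
 D(y)&=y+\alpha\eta\ln y+\frac{\alpha^2}{y}\bigl[\eta^2\ln y+\sigma(1-y)-\chi\bigr]\nonumber\\
 &\quad+\frac{\alpha^3\ln\alpha}{2\pi^3y^2}+{\cal O}(\alpha^3)\,. \label{eq:main}
\end{align}
This holds for $\alpha\to0$ at fixed $0<y<1$. In that limit $m^2/M^2$ is exponentially small, as are the neglected power corrections. The constants of spinor QED are
\begin{equation}
 \eta=\frac{13}{12\pi}\,,\quad\sigma=\frac{175}{96\pi^2}\,,\quad\chi=\frac{1+9(c_2-c_1)}{36\pi^2}\,.
\end{equation}
The first term of $D$ gives \Eqref{eq:LL} with $\nu=1$. The next two sum the NLL and the NNLL to all loops. The fourth is non-analytic in $\alpha$ and arises at no finite loop order.

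In scalar QED the quartic self-coupling, which we take to be ${\cal O}(\alpha)$ between the scales $m^2$ and $b$, enters the two-loop constant and the three-loop running. It thus first affects the NNLL, and the same derivation gives
\begin{equation}
 D_{\rm scalar}(y)=y+\frac{37\alpha}{12\pi}\ln y+{\cal O}(\alpha^2)\,. \label{eq:scalar}
\end{equation}
As this theory has no soft regions, we may re-expand in loops. With $H_\ell=\sum_{j=1}^\ell1/j$, the two highest powers of the logarithm at any order are
\begin{equation}
 {\cal L}^{\ell\text{-loop}}_{\rm scalar}\simeq\frac{B^2}{2}\Bigl[x^\ell+\frac{37\alpha}{12\pi}\,\ell(H_\ell-1)\,x^{\ell-1}\Bigr]\,.
\end{equation}

The LL and NLL terms do not require $B$ to be constant along field lines. The ratio ${\cal B}/B$ changes by ${\cal O}(\alpha)$ per unit of $\ln B$. For any smooth divergence-free profile, the constraint in \Eqref{eq:static} thus moves $\vec{\cal B}$ from the unconstrained stationary point by a relative amount ${\cal O}(\alpha)$. This changes the action only at relative order $\alpha^2$.

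As a check, we add up the lowest trees directly. Let ${\cal L}_1$ and ${\cal L}_2$ be the blocks \eqref{eq:input}, with primes denoting $\partial/\partial B$. Then
\begin{equation}
 {\cal L}^{2\text{-loop}}={\cal L}_2+\frac12{\cal L}_1'^2=\frac{B^2}{2}\bigl[x^2+\alpha\eta x+\alpha^2\chi\bigr]\,.
\end{equation}
At three loops the 1PR part is ${\cal L}_1'{\cal L}_2'+\frac12{\cal L}_1''{\cal L}_1'^2$. With $\bar L=L+c_1$, the logarithms of the 1PI part are
$\frac12B^2\alpha^3\{\frac12\beta_1\beta_2\bar L^2+[\beta_3+\beta_1\beta_2(c_2-c_1)]\bar L\}$ and \Eqref{eq:threering}. The sum is
\begin{align}
 {\cal L}^{3\text{-loop}}=\frac{B^2}{2}\Bigl[&x^3+\frac52\alpha\eta x^2+\alpha^2(\eta^2-\sigma+3\chi)x\nonumber\\
 &+\frac{\alpha^3L}{2\pi^3}+{\cal O}(\alpha^3)\Bigr]\,.
\end{align}
Both expressions agree with the expansion of \Eqref{eq:main}, once the ring logarithm in the last line is screened, $L\to\ln(1/\alpha)$.

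\paragraph{Strong electric fields}

As in \cite{K19}, we pass to an electric field by the continuation $B\to-{\rm i}E$. This disregards the depletion of the field by the created pairs. The ring integrand in \Eqref{eq:ringsum} meets no singularity on the way, and $b/M^2$ is unchanged.
With $y=1-\alpha\beta_1[\ln(eE/m^2)+c_1]$ we find
\begin{equation}
 {\cal L}_{\rm HE}(E)=E^2-\frac{E^2}{2D(y+{\rm i}\pi\alpha\beta_1/2)}\,.
\end{equation}
The vacuum decay rate $w=2\,{\rm Im}\,{\cal L}_{\rm HE}$ equals $\frac18\beta_1(eE)^2D'(y)/D^2(y)$ up to relative order $\alpha^2$. For both spinor and scalar QED this gives
\begin{equation}
 w=\frac{\beta_1}{8}\Bigl(\frac{eE}{y}\Bigr)^2\Bigl[1+\alpha\eta\,\frac{1-2\ln y}{y}+{\cal O}(\alpha^2)\Bigr]\,. \label{eq:w}
\end{equation}
The leading term is the one-loop rate in the total field $E/y$, as one expects physically.
Reference~\cite{K19} has $1/y$ in place of $1/y^2$, for two reasons. One is the value of $\nu$. The other is that the imaginary part of the denominator in \Eqref{eq:LL}, dropped there, contributes to $w$ at leading order. Keeping it gives the factor $1-\nu+\nu/y^2$.

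\paragraph{The large $N$ limit}

Consider $N\to\infty$ flavors of equal mass at fixed $eB$ and $g=N\alpha\beta_1$ \cite{K19,K21,K23}. The rings are of order $N^0$, and only the one-loop block contributes at order $N$. Up to power corrections,
\begin{equation}
 U=\frac g2{\cal B}^2\Bigl(u+\frac12\Bigr)\,,\quad u=\frac1g-\ln\frac{e{\cal B}}{m^2}-c_1-\frac12\,.
\end{equation}
The stationarity condition $B=gu{\cal B}$ reads $u\,{\rm e}^{-u}={\rm e}^{1/2-y/g}/g$, where now $y=1-g(L+c_1)$. It is solved by the lower real branch $W_{-1}$ of the Lambert function, and \Eqref{eq:Legendre} becomes
\begin{align}
 {\cal L}_{\rm HE}^{\text{large}\,N}&=-B^2+B^2\,\frac{2u-1}{4gu^2}\,,\nonumber\\
 u&=-W_{-1}\bigl(-{\rm e}^{1/2-y/g}/g\bigr)\,. \label{eq:largeN}
\end{align}
This sums the logarithms of every rank. For small $g$ it gives $D=y+g\ln y+g^2(\ln y-\frac14)/y+\ldots$, in agreement with \Eqref{eq:main} for $\beta_2=\beta_3=0$.

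For $g\ll1$ the pole of \Eqref{eq:LL} at $y=0$ is never reached. The solution ends earlier, in a branch point at $u=1$, that is, at $y=g(\frac32-\ln g)$. There the Lagrangian is finite, while $U''=g(u-1)$ vanishes and the differential permeability $\dd{\cal B}/\dd B$ diverges.

\paragraph{Conclusions and Outlook}

We have extended the all-loop strong field limit of the Heisenberg-Euler Lagrangian from leading logarithms to NNLL accuracy in spinor QED, to NLL accuracy in scalar QED, and to all logarithms at large $N$.

In spinor QED we also found that the accepted picture of the individual loop orders is incorrect from four loops on. There the lowest Landau level makes irreducible rings dominate by powers of $eB/m^2$. Logarithmic behavior is recovered only after these are resummed, and they leave behind the term $\alpha^3\ln\alpha$ in \Eqref{eq:main}.

We have not determined the ${\cal O}(\alpha^3)$ term of $D$, which requires the hard three-loop constant. Effects beyond all orders in the coupling, such as the dynamical generation of an electron mass \cite{GMS}, also lie outside our analysis. Since the counting \eqref{eq:count} relies on light charged modes with Landau degeneracy, we expect similar terms in QCD in a strong magnetic field.

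\paragraph{Appendix}

To evaluate $I_3$, set $z=4t^2/(1-t^2)$ and $\theta={\rm artanh}\,t$. Then $f=h/t$ with $h=t-(1-t^2)\theta$ and $h'=2t\theta$. An integration by parts gives
\begin{align}
 I_3&=\frac12\int_0^1\dd t\,\frac{h^3}{t^6}=-\frac1{10}+\frac35J\,,\nonumber\\
 J&=\int_0^1\dd t\Bigl[\frac{\theta}{t^2}-\frac{2(1-t^2)\theta^2}{t^3}+\frac{(1-t^2)^2\theta^3}{t^4}\Bigr]\,.
\end{align}
With a lower cutoff that is removed at the end, integrate the last term by parts using the primitive $(t-1)^3(3t+1)/(3t^3)$. It becomes $\frac13+\int\dd t\,\theta^2[t^{-3}-5/t+8/(1+t)]$.
The combination $\theta/t^2-\theta^2/t^3$ is the derivative of $(1-t^2)\theta^2/(2t^2)$ and integrates to $-\frac12$. Hence
\begin{equation}
 J=-\frac16+\int_0^1\dd t\,\theta^2\Bigl(\frac{8}{1+t}-\frac3t\Bigr)=-\frac16+\frac38\zeta(3)\,.
\end{equation}
Here we changed variables to $\theta$ and used $\int_0^\infty\frac{2\theta^2\dd\theta}{{\rm e}^{2\theta}+1}=\frac38\zeta(3)$ and $\int_0^\infty\frac{2\theta^2\dd\theta}{\sinh2\theta}=\frac78\zeta(3)$. Thus $I_3=[9\zeta(3)-8]/40$.

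The constant $c_2$ is part of Ritus' two-loop result \cite{Ritus75}, and we claim no novelty for it. Reference~\cite{DH} writes that result as $(\frac{\alpha B}{2\pi})^2\int_0^\infty\dd t\,t^{-3}{\rm e}^{-tm^2/(eB)}(J_1+J_2+J_3)$.
For $eB\gg m^2$, the functions $J_1$ and $J_3$ given there contribute $\frac53$ and $\frac56-\frac13(L+c_1)$ to the integral. The remaining function is $J_2=t^2[\frac56-K(t)]$, with
\begin{align}
 K(t)=\int_0^1\!\frac{\dd s}{t^2s(1-s)}\Bigl[&\frac{1-pr}{(p-q)^2}\ln\frac pq-\frac{1-qr}{q(p-q)}\nonumber\\
 &+\frac{1+q\cosh t}{2q^2}\Bigr]\,,
\end{align}
$p=\frac{\sinh(ts)\sinh(t-ts)}{t^2s(1-s)}$, $q=\frac{\sinh t}{t}$ and $r=\cosh(t-2ts)$.
Since $K\to\frac56$ for $t\to0$ and $K\sim\ln t/t$ for $t\to\infty$, comparison with \Eqref{eq:input} gives the convergent expression
\begin{equation}
 c_2=5-\frac23c_1+2\int_0^\infty\frac{\dd t}{t}\Bigl[\frac56{\rm e}^{-t}-K(t)\Bigr]\,.
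\end{equation}
A trapezoidal sum in $\ln t$, done by hand, yields the estimate $c_2\approx1.79$. None of the derivations above uses this number.

\end{document}
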